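\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\ff{\mathfrak{f}}
\def\fp{\mathfrak{p}}
\def\N{\mathrm{N}}
\def\ord{\operatorname{ord}}
\def\Tr{\operatorname{Tr}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

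\title{Integral Hilbert Sets: Exact Density and Optimal Error Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO_K$ be the ring of integers of a global field $K$. Behajaina, D\`ebes and Widmer showed that, in the absence of a fixed divisor, an integral Hilbert subset of $\cO_K^k$ contains a set of positive density for the Weil height. We show that the integral Hilbert set itself has a density, which we compute. If $K$ is a function field or a number field of degree at most $3$, the proportion of points of height at most $B$ that lie in the set differs from this density by $O(B^{-1/2})$. This is best possible. The same bound holds over every global field when the height is cut off smoothly. For the sharp cut-off in degree $d\ge4$ we obtain $O(B^{-2/(d+1)})$, and $O(B^{-1/2+\eps})$ under the Lindel\"of hypothesis. The proof combines an Ekedahl--Poonen formula with a power saving, a form of Hilbert's irreducibility theorem with no logarithmic loss, and a count of integers of bounded height in arithmetic progressions.
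\end{abstract}

\maketitle

\section{Introduction}
This paper counts the integral specializations at which given polynomials stay irreducible over the ring of integers of a global field. Theorem \ref{thm:main} turns the positive density theorem of \cite{BDW} into an asymptotic formula. It rests on three further results. Theorem \ref{thm:EP} deals with common divisors of the coefficients, Theorem \ref{thm:HIT} with irreducibility over the field, and Theorem \ref{thm:AP} with the distribution of integers of bounded height in residue classes.

\subsection{On integral Hilbert sets}
Let $K$ be a global field and let $\cO=\cO_K$ be the integral closure in $K$ of $\Z$, or of a polynomial ring in one variable over the constant field $\F_q$. For a number field we put $d=[K:\Q]$. Let $H$ be the relative multiplicative Weil height on $K$, and $\cO_B=\{x\in\cO \mid H(x)\le B\}$.

Let $\ul T=(T_1,\dots,T_k)$ and $\ul Y=(Y_1,\dots,Y_n)$, with $k,n\ge1$. Take $P_1,\dots,P_s\in\cO[\ul T,\ul Y]$, irreducible in $K[\ul T,\ul Y]$ and of positive degree in $\ul Y$, and put $P=P_1\cdots P_s$. The \emph{integral Hilbert set} $\cH$ consists of the $\ul t\in\cO^k$ such that every $P_i(\ul t,\ul Y)$ is irreducible in $K[\ul Y]$ and no nonunit of $\cO$ divides $P(\ul t,\ul Y)$. A nonunit that divides $P(\ul t,\ul Y)$ for all $\ul t\in\cO^k$ is a \emph{fixed divisor}.

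Suppose there is no fixed divisor. Then $\cH$ is Zariski-dense \cite{BDK}. It has positive density when $\cO=\Z$ \cite[Theorem 1.7]{BD}, and for general $\cO$ it contains a subset of positive density \cite[Theorem 1.2]{BDW}. The last two results come with no rate of convergence.

\begin{defn}
A \emph{cut-off} is either the \emph{sharp} cut-off $w=\one_{[0,1]}$, or a \emph{smooth} one, that is, a $C^\infty$ function $w:[0,\infty)\to[0,1]$ with $w(0)>0$ that vanishes on $[1,\infty)$. We let $\nu_B$ be the probability measure on $\cO$ that gives $x$ a mass proportional to $w(H(x)/B)$, and $\nu_B^k$ the product measure on $\cO^k$.
\end{defn}

For the sharp cut-off, $\nu_B^k(\cH)=\#(\cH\cap\cO_B^k)/\#\cO_B^k$. The limit of this ratio, if it exists, is the \emph{density} of $\cH$ in the sense of \cite{BDW}.

Let $Q_1,\dots,Q_\ell\in\cO[\ul T]$ be the nonzero coefficients of $P$ as a polynomial in $\ul Y$. By Gauss's lemma they are coprime in $K[\ul T]$. For a nonzero ideal $\fa$, let $\gamma(\fa)$ be the proportion of points of $(\cO/\fa)^k$ at which they all vanish. For a nonzero ideal $\fd$ put
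\begin{equation}\label{eq:delta}
\delta_\fd=\prod_\fp\big(\gamma(\fp^{\ord_\fp\fd})-\gamma(\fp^{1+\ord_\fp\fd})\big),
\end{equation}
where $\fp$ runs over the nonzero prime ideals of $\cO$. Finally, let $\cF$ be the set of nonzero ideals that are divisible by no principal ideal other than $\cO$.

\begin{thm}\label{thm:main}
Let $K$ be a global field, let $P_1,\dots,P_s$ be as above, and put $\delta=\sum_{\fd\in\cF}\delta_\fd$.

\smallskip\noindent
{\rm(a)} The set $\cH$ has density $\delta$. We have $\delta>0$ if and only if $P$ has no fixed divisor.

\smallskip\noindent
{\rm(b)} Suppose that $K$ is a function field, or that $K$ is a number field of degree $d\le3$, or that $K$ is arbitrary and the cut-off is smooth. Then
$$\nu_B^k(\cH)=\delta+O(B^{-1/2}).$$
For every $K$, $k$, $n$ and every cut-off, there is a $P$ for which the error is $\asymp B^{-1/2}$.

\smallskip\noindent
{\rm(c)} In the remaining case of the sharp cut-off and $d\ge4$, the error is $O(B^{-2/(d+1)})$, and also $O(B^{-3/(d+6)+\eps})$ for every $\eps>0$. Under the Lindel\"of hypothesis for the Hecke $L$-functions of $K$ it is $O(B^{-1/2+\eps})$.
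\end{thm}

For example, if $K=\Q(\sqrt{-5})$ and $P=T_1Y+T_2$, then
$$\delta=\zeta_K(2)^{-1}\Big(1+\sum_{\fp\text{ nonprincipal}}\N(\fp)^{-2}\Big),$$
while the subset constructed in \cite{BDW} has density $\zeta_K(2)^{-1}$. In class number $1$ we have $\cF=\{\cO\}$, and part (a) is implicit in \cite{BDW}. Most of our work goes into the error terms.

We do not prove the bound $O(B^{-1/2})$ in case (c). The obstacle is a lattice point problem, and it cannot be avoided. Indeed, if $P=(T-a)Y+\alpha$ with $\alpha\in\cO$ irreducible, then $\cH$ is the complement of $a+\alpha\cO$. The two unconditional exponents in (c) are those found by Landau \cite{La} and Lao \cite{Lao} in the analogous problem of counting ideals of bounded norm.

\subsection{On the Ekedahl--Poonen formula}
Put
$$\theta=\begin{cases}2/(d+1)&\text{if $K$ is a number field and the cut-off is sharp,}\\ 1&\text{otherwise.}\end{cases}$$
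Write $\fc(\ul t)$ for the ideal generated by $Q_1(\ul t),\dots,Q_\ell(\ul t)$. Call an ideal \emph{$h$-free} if it is divisible by no $\fp^h$.

\begin{thm}\label{thm:EP}
Let $Q_1,\dots,Q_\ell\in\cO[\ul T]$ be any nonzero polynomials, coprime in $K[\ul T]$, and let $h\ge1$. Uniformly for all sets $\cA$ of $h$-free ideals,
$$\nu_B^k\{\ul t\mid\fc(\ul t)\in\cA\}=\sum_{\fd\in\cA}\delta_\fd+O(B^{-\theta}+B^{-1+\eps}).$$
\end{thm}

For $\cA=\{\cO\}$, the limit is the formula of Ekedahl \cite{Ek} and Poonen \cite{Po}, extended to all $\cO_K$ in \cite[Theorem 1.3]{BDW}. Over $\Z$, the limit law of $\fc(\ul t)$ is due to Kabluchko and Marynych \cite{KM}. Quantitative tail estimates for homogeneously expanding regions are in \cite{Bh,BSW}. Our proof replaces the coordinates of $\ul t$ by random profinite integers one at a time, as in Lindeberg's proof of the central limit theorem.

\subsection{On Hilbert's irreducibility theorem}
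\begin{thm}\label{thm:HIT}
Let $K$ be a global field and let $P\in K[\ul T,\ul Y]$ be irreducible, of positive degree in $\ul Y$. The proportion of $\ul t\in\cO_B^k$ for which $P(\ul t,\ul Y)$ is not irreducible in $K[\ul Y]$ is $O(B^{-1/2})$.
\end{thm}

No separability is assumed. Earlier bounds concern boxes with equal sides, and such a box contains a vanishing proportion of $\cO_B$ as soon as there are two infinite places. For those boxes the large sieve gives the saving $B^{-1/2}$ up to a logarithmic factor; see \cite{Co}, \cite[Ch.~13]{Se}, \cite{BE} and the survey \cite{BPW}. Paredes and Sasyk \cite{PS} have no such factor when $k=n=1$. Like them, we use the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, in the global form due to Salberger \cite{Sa} and Walsh \cite{Wa}. We run it in boxes of arbitrary shape, and average the loss from primes of bad reduction over the remaining parameters.

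\subsection{On integers of bounded height in residue classes}
For a number field, the estimate of \cite[Theorem 2.2]{BDW} saves a factor $\log B$. For the whole ring $\cO$, a saving $B^{1/d}$ is due to Widmer \cite{Wi}. Theorem \ref{thm:AP} saves $(B/\N(\fa))^{\theta}$ in every class modulo $\fa$, up to an additive power of $\log B$. The proof uses Poisson summation, as in \cite{CT}, and classical stationary phase estimates. In the cubic case of Theorem \ref{thm:main} there is no room to spare, so we must avoid losing any logarithm.

\smallskip
Section \ref{sec:heights} states the results on heights and Section \ref{sec:AP} proves them. Section \ref{sec:EP} proves Theorem \ref{thm:EP} and deduces Theorem \ref{thm:main}. Theorem \ref{thm:HIT} is proved last, in Section \ref{sec:HIT}. The last two sections can be read without Section \ref{sec:AP}.

\section{Results on heights}\label{sec:heights}

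\subsection{Notation}
Let $S$ be the set of infinite places of $K$, that is, those that do not come from prime ideals of $\cO$, and let $r=\#S-1$. With the normalized absolute values $\|\cdot\|_v$, a nonzero $x\in\cO$ satisfies
$$H(x)=\prod_{v\in S}\max(1,\|x\|_v),\qquad \N(x\cO)=\prod_{v\in S}\|x\|_v .$$
Throughout, $B$ is large and $\eps>0$ is arbitrarily small. Implied constants may depend on $K$, $\cO$, $w$, $\eps$, and the polynomials and constants fixed in each statement. They never depend on $B$, on a residue class $a+\fa$, or on $\cA$. We use the known order of magnitude (see \cite[Theorem 2.2]{BDW})
\begin{equation}\label{eq:OB}
\#\cO_B\asymp B(\log B)^r .
\end{equation}
It gives $\sum_x w(H(x)/B)\asymp\#\cO_B$ for every cut-off. So $\nu_B$ is at most a constant times the uniform probability measure on $\cO_B$.

\subsection{Main estimates}
\begin{thm}\label{thm:AP}
For each cut-off $w$ there is a function $M(B)$ such that, for all nonzero ideals $\fa\subset\cO$ and all $a\in\cO$,
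$$\sum_{x\in a+\fa}w\Big(\frac{H(x)}B\Big)=\frac{M(B)}{\N(\fa)}+O\Big(\Big(\frac B{\N(\fa)}\Big)^{1-\theta}(\log B)^r+(\log B)^{r+1}\Big).$$
\end{thm}

\begin{cor}\label{cor:AP}
For all $\fa$ and $a$ we have $\nu_B(a+\fa)\ll\N(\fa)^{-1}+B^{-1}\log B$, and
$$\nu_B(a+\fa)-\N(\fa)^{-1}\ll B^{-\theta}\N(\fa)^{-1/3}+B^{-1}\log B .$$
\end{cor}

\begin{proof}
Apply the theorem to $\fa$ and to $\cO$, and use \eqref{eq:OB}. The difference on the left is then $\ll B^{-\theta}\N(\fa)^{\theta-1}+B^{-1}\log B$. Now $B^{-\theta}\N(\fa)^{\theta-1}\le\max(B^{-1},\N(\fa)^{-1})$, and either $\theta=1$ or $\theta\le2/3$.
\end{proof}

The next result is needed only for Theorem \ref{thm:main}(c). Let $K$ be a number field. Consider the unitary Hecke characters $\chi$ whose components at $v\in S$ have the form $\|\cdot\|_v^{i\tau_v}$. Write $\ff_\chi$ for the conductor and $|\ul\tau|=\max|\tau_v|$. Call $\kappa\ge0$ \emph{admissible} if, for all such $\chi$,
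$$L(\tfrac12,\chi)\ll\big(\N(\ff_\chi)(1+|\ul\tau|)\big)^{\kappa+\eps}.$$
Under the Lindel\"of hypothesis, $\kappa=0$ is admissible. The main theorem of S\"ohne \cite{So} (see also \cite[\S1.1]{Wu}) gives
$$L(\tfrac12,\chi)\ll\big(\N(\ff_\chi)(1+|\ul\tau|)^d\big)^{1/6+\eps}+\N(\ff_\chi)^{1/4+\eps}.$$
So $\kappa=d/6$ is admissible when $d\ge2$.

\begin{prop}\label{prop:L}
If $\kappa$ is admissible and the cut-off is sharp, then for all $\fa$ and $a$,
$$\nu_B(a+\fa)-\N(\fa)^{-1}\ll B^{-1/(2+2\kappa)+\eps}.$$
\end{prop}

\subsection{Auxiliary lemma}
\begin{lem}\label{lem:aux}
Let $j\ge0$, let $R\in\cO[T_1,\dots,T_j]$ be nonzero, and let $C,\sigma>0$.

\noindent{\rm(a)} $R$ vanishes on a proportion $O(1/B)$ of $\cO_B^j$. At the other points of $\cO_B^j$ we have $\N(R(\ul t)\cO)\le B^{O(1)}$ and $\prod_{\fp\mid R(\ul t)}(1+C)\ll B^\eps$.

\noindent{\rm(b)} We have
$$\sum_{\ul t\in\cO_B^j,\ R(\ul t)\ne0}\ \prod_{\fp\mid R(\ul t)}\big(1+C\,\N(\fp)^{-\sigma}\big)\ll\#\cO_B^j .$$
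\end{lem}

\begin{proof}
Part (a) follows from the Schwartz--Zippel lemma, the inequalities $\|t_i\|_v\le B$, and the divisor bound.

For (b), expand the product as $\sum C^{\omega(\fd)}\N(\fd)^{-\sigma}$, where $\fd$ runs over the squarefree divisors of $R(\ul t)$ and $\omega$ counts prime factors. By (a), the terms with $\N(\fd)>B^{1/2}$ add up to $O(B^{\eps-\sigma/2})=O(1)$.

There is a constant $D$ such that $R$ has at most $D^{\omega(\fd)}\N(\fd)^{j-1}$ zeros modulo any squarefree $\fd$. If $\N(\fd)\le B^{1/2}$, Corollary \ref{cor:AP} therefore shows that $\fd$ divides $R(\ul t)$ for a proportion $\ll D^{\omega(\fd)}/\N(\fd)$ of the $\ul t$. The series $\sum(CD)^{\omega(\fd)}\N(\fd)^{-1-\sigma}$ converges, and (b) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:AP} and Proposition \ref{prop:L}}\label{sec:AP}
In this section $T\ge1$ is a real parameter. We fix a smooth function $\varphi\ge0$ supported in $[-1,1]$ with integral $1$, and put $\varphi_T(z)=T\varphi(Tz)$.

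\subsection{The number field case}
If $K=\Q$, the function $x\mapsto w(\max(1,|x|)/B)$ has variation $O(1)$, and comparing the sum with an integral proves the theorem. From now on $d\ge2$.

\subsubsection{Dyadic decomposition}
Let $K_\infty=\prod_{v\in S}K_v$ and $d_v=[K_v:\R]$. Write $|\cdot|$ for the usual modulus, so that $\|\cdot\|_v=|\cdot|^{d_v}$. We use the measures that are self-dual for $e^{2\pi i\Tr(xy)}$. The formula for $H$ makes sense on $K_\infty$, and we take
$$M(B)=|\Delta_K|^{-1/2}\int_{K_\infty}w(H(x)/B)\,dx,$$
where $\Delta_K$ is the discriminant.

Choose a smooth nonincreasing function $\psi_0$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi_1(\rho)=\psi_0(\rho)-\psi_0(2\rho)$. Then $\psi_1\ge0$ is supported in $[1/2,2]$, and $\psi_0(\rho)+\sum_{j\ge1}\psi_1(2^{-j}\rho)=1$. Inserting this at each place splits the sum and the integral into pieces indexed by $\ul j\in\Z_{\ge0}^S$.

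Fix $\ul j$. Call $v$ \emph{small} if $j_v=0$ and \emph{large} otherwise, and put
$$(\psi_v(\rho),h_v(\rho))=\begin{cases}(\psi_0(\rho),\max(1,\rho)^{d_v})&\text{if $v$ is small,}\\ (\psi_1(\rho),\rho^{d_v})&\text{if $v$ is large.}\end{cases}$$
Let $\psi(y)=\prod\psi_v(|y_v|)$, $h(y)=\prod h_v(|y_v|)$ and $X=\prod2^{j_vd_v}$. Substitute $x_v=2^{j_v}y_v$. On the support of $\psi$ we have $H(x)=Xh(y)$ and $2^{-d}\le h(y)\le2^d$. The class $a+\fa$ becomes a translate $y_0+\Lambda$ of a lattice of covolume $1/V$, where $V=X/(|\Delta_K|^{1/2}\N(\fa))$. For a function $g$ on $\R$ put
$$E(g)=\sum_{y\in y_0+\Lambda}\psi(y)g(\log h(y))-V\int_{K_\infty}\psi(y)g(\log h(y))\,dy .$$
The error in Theorem \ref{thm:AP} is the sum over $\ul j$ of $E(g)$ with $g(z)=w(Xe^z/B)$. Only the $O((\log B)^{r+1})$ pieces with $X\le2^dB$ contribute.

The dual lattice $\Lambda^*$ is a rescaled fractional ideal of covolume $V$, so its nonzero elements satisfy $\prod|\xi_v|^{d_v}\gg V$. For all $R_v>0$ it follows that
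\begin{equation}\label{eq:box}
\#\{\xi\in\Lambda^*\setminus\{0\}\mid |\xi_v|\le R_v\text{ for all }v\}\ll V^{-1}\prod_vR_v^{d_v}.
\end{equation}
Indeed, after division by the $R_v$ the lattice points are $\gg(V/\prod R_v^{d_v})^{1/d}$ apart. The same argument shows that $y_0+\Lambda$ has $O(1+V)$ points in the support of $\psi$.

Put $u_v=2\pi|\xi_v|$. For a function $G$ on $[0,\infty)$ put
$$[G]_v=\sum_{R=1,2,4,\dots}R^{d_v}\sup_{R\le1+u<2R}|G(u)|.$$
Then \eqref{eq:box} gives
\begin{equation}\label{eq:prod}
V\sum_{\xi\in\Lambda^*\setminus\{0\}}\prod_v|G_v(u_v)|\ll\prod_v[G_v]_v .
\end{equation}

\subsubsection{Local Fourier transforms}
For $\tau\ge0$ and $\xi\in K_v$, the integral
$$F_v(u,\tau)=\int_{K_v}\psi_v(|y|)\,h_v(|y|)^{-i\tau}e^{-2\pi i\Tr(\xi y)}\,dy$$
depends on $\xi$ only through $u=2\pi|\xi|$. Call $(u,\tau)$ \emph{resonant} if $\tau\ge1$ and $\tau/4\le u\le4\tau$.

\begin{lem}\label{lem:F}
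{\rm(a)} Suppose $(u,\tau)$ is not resonant. If $v$ is large, then $F_v\ll(1+u)^{-3}$. If $v$ is small, then
$$F_v\ll(1+u)^{-(d_v+1)/2}\min\Big(1,\frac{1+\tau}{1+u}\Big).$$
{\rm(b)} If $(u,\tau)$ is resonant, then
$$F_v=\tau^{-d_v/2}\Big(A_v(\tau/u)\,e^{id_v\tau(1-\log(\tau/u))}+O(\eta_v)\Big).$$
Here $A_v$ has bounded variation and depends only on $d_v$ and $\psi_v$. The error is $\eta_v=\tau^{-1/2}$ if $v$ is large, and $\eta_v=(1+\tau^{-1/2}|\tau-u|)^{-1}$ if $v$ is small.
\end{lem}

\begin{proof}
The Fourier transform of the unit ball of $K_v$ is $O((1+u)^{-(d_v+1)/2})$. For $u\ge1/4$, that of a radial function $f(|y|)$ supported in $1/2\le|y|\le2$ is
\begin{equation}\label{eq:radial}
\sum_\pm\int f(\rho)\rho^{d_v-1}b_\pm(u\rho)e^{\pm id_vu\rho}\,d\rho ,
\end{equation}
where $b_\pm^{(m)}(z)\ll_m z^{-(d_v-1)/2-m}$ and $b_+(z)=z^{-(d_v-1)/2}(\mathrm{const}+O(1/z))$ for $z\gg1$. At a real place $b_\pm=1$. At a complex place this is the usual expansion of the Bessel function $J_0$.

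(a) The bounds are trivial for $u\le4$, so let $u>4$. If $v$ is large, the gradient of the phase of $F_v$ has size $\gg u+\tau$ on the support, and we integrate by parts three times.

Let $v$ be small. If $u<\tau/4$, split off the unit ball and apply the first derivative test to \eqref{eq:radial} on $[1,2]$. The phases $d_v(\pm u\rho-\tau\log\rho)$ have monotone derivatives of size $\gg u$, and the bound follows.

If $u>4\tau$, write $\psi_0h_v^{-i\tau}=\psi_0+\psi_0(h_v^{-i\tau}-1)$. The first term is smooth on $K_v$, so its transform decays rapidly. The second is continuous and supported in $[1,2]$. One integration by parts in \eqref{eq:radial} therefore has no boundary terms, and leaves
$$\frac1u\int_1^2\big(m_1(\rho)\rho^{-id_v\tau}+m_2(\rho)\big)e^{\pm id_vu\rho}\,d\rho,\qquad m_i,\,m_i'\ll(1+\tau)u^{-(d_v-1)/2}.$$
The first derivative test gains another factor $1/u$.

(b) We use stationary phase with an endpoint, in the following form. Let $m,\phi$ be smooth on $[1/8,8]$, with $m$ and the derivatives of $m,\phi$ bounded. Suppose $\phi''\gg1$ and $\phi'(\rho_0)=0$ with $\rho_0\in[1/4,4]$. Then for $1/8\le\alpha\le1$ and $\tau\ge1$,
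$$\tau^{1/2}\int_\alpha^8me^{i\tau\phi}\,d\rho=\one_{\rho_0\ge\alpha}\sqrt{\frac{2\pi i}{\phi''(\rho_0)}}\,m(\rho_0)e^{i\tau\phi(\rho_0)}+O\Big(\frac1{1+\tau^{1/2}|\rho_0-\alpha|}\Big).$$
To see this, substitute $\phi-\phi(\rho_0)=z^2$ and write the new amplitude as $c+zm_1(z)$. The constant gives an incomplete Fresnel integral. The other term contributes $O(1/\tau)$ to the integral, by parts.

Apply this to the $+$ term of \eqref{eq:radial}, with
$$\phi=d_v(u\rho/\tau-\log\rho),\qquad \rho_0=\tau/u,\qquad m=\tau^{(d_v-1)/2}\psi_v(\rho)\rho^{d_v-1}b_+(u\rho).$$
Take $\alpha=1/8$ if $v$ is large and $\alpha=1$ if $v$ is small. This gives the stated formula, with $A_v(\rho)$ a constant multiple of $\rho^{d_v}\psi_v(\rho)\one_{\rho\ge\alpha}$. The $-$ term, and the unit ball when $v$ is small, contribute $O(\tau^{-(d_v+1)/2})$. This is acceptable because $\eta_v\gg\tau^{-1/2}$.
\end{proof}

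Put $\cL(x)=\log(2+x)$ if some place is small, and $\cL(x)=1$ if all places are large. Let $F_v^{\rm nr}$ equal $F_v$ at nonresonant pairs and $0$ elsewhere. The lemma gives
\begin{equation}\label{eq:norms}
[F_v^{\rm nr}(\cdot,\tau)]_v\ll(1+\tau)^{(d_v-1)/2}\cL(\tau),\qquad [F_v(\cdot,\tau)]_v\ll(1+\tau)^{d_v/2}.
\end{equation}
Let $E_\tau$ be $E(g)$ for $g(z)=e^{-i\tau z}$. The function $\psi h^{-i\tau}$ is continuous with compact support, and by \eqref{eq:prod} and \eqref{eq:norms} its Fourier transform is summable over $\Lambda^*$. So Poisson summation applies:
\begin{equation}\label{eq:Etau}
E_\tau=V\sum_{\xi\in\Lambda^*\setminus\{0\}}e^{2\pi i\Tr(y_0\xi)}\prod_vF_v(u_v,\tau)\ll(1+\tau)^{d/2}.
\end{equation}
For real $g\in C_c^\infty(\R)$, with $\hat g(\tau)=\int g(z)e^{i\tau z}dz$, Fourier inversion gives
\begin{equation}\label{eq:inv}
E(g)=\frac1\pi\operatorname{Re}\int_0^\infty\hat g(\tau)E_\tau\,d\tau .
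\end{equation}

\subsubsection{Smooth cut-offs}
Multiply $w(Xe^z/B)$ by a fixed bump function equal to $1$ on $[-d,d]$. This does not change $E$. Since $X\le2^dB$, each derivative of the product is $O(1)$. By \eqref{eq:Etau} and \eqref{eq:inv}, every piece has error $O(1)$. This proves the theorem for smooth $w$.

\subsubsection{The sharp cut-off}
If $X\le2^{-d}B$, the error of the piece is $E_0\ll1$. If $V\le1$, it is $O(1)$ trivially. In the remaining pieces some place is large, and $c=\log(B/X)$ lies in $[-d,d]$. For these we claim that
\begin{equation}\label{eq:piece}
E(\one_{(-\infty,c]})\ll V^{1-\theta}\cL(V).
\end{equation}

Take $T=V^{2/(d+1)}$ and $g^\pm=\one_{[-2d,\,c\pm1/T]}*\varphi_T$. On $[-d,d]$ we have $g^-\le\one_{(-\infty,c]}\le g^+$, with equality unless $|z-c|\le2/T$. The part of the support of $\psi$ where $|\log h-c|\le2/T$ has measure $O(1/T)$, as one sees by integrating first at a large place. Hence
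$$|E(\one_{(-\infty,c]})|\le\max_\pm|E(g^\pm)|+O(V/T).$$
We have $V/T=T^{(d-1)/2}=V^{1-\theta}$ and
$$\widehat{g^\pm}(\tau)=\frac{e^{i(c\pm1/T)\tau}-e^{-2id\tau}}{i\tau}\,\hat\varphi(\tau/T).$$
The range $\tau\le1$ contributes $O(1)$ to \eqref{eq:inv}. So it is enough to show that, for every real $c'$,
\begin{equation}\label{eq:I}
\int_1^\infty e^{ic'\tau}\hat\varphi(\tau/T)E_\tau\,\frac{d\tau}\tau\ll T^{(d-1)/2}\cL(T).
\end{equation}

Insert the series \eqref{eq:Etau}. By \eqref{eq:prod} and \eqref{eq:norms}, the terms in which some $(u_v,\tau)$ is not resonant contribute $O(\tau^{(d-1)/2}\cL(\tau))$ to $E_\tau$. Their integral satisfies \eqref{eq:I}.

For the other terms, fix $\xi$ and put $U=\max u_v$. The $\tau$ for which all $(u_v,\tau)$ are resonant form an interval $J\subset[U/4,4U]$, which is empty if $U<1/4$. On $J$ we have
$$e^{ic'\tau}\prod_vF_v(u_v,\tau)=\tau^{-d/2}\Big(e^{i\Theta(\tau)}\prod_vA_v(\tau/u_v)+O\Big(\sum_v\eta_v\Big)\Big),\qquad\Theta''(\tau)=-d/\tau .$$
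The supremum and the total variation on $J$ of $\tau^{-1-d/2}\hat\varphi(\tau/T)\prod A_v(\tau/u_v)$ are both $\ll U^{-1-d/2}(1+U/T)^{-d}$. The second derivative test bounds the integral of the main term by $U^{1/2}$ times this quantity. Also $\int_J\eta_v\,d\tau\ll U^{1/2}\cL(U)$. So $\xi$ contributes
$$\ll V\,U^{-(d+1)/2}(1+U/T)^{-d}\cL(U).$$
By \eqref{eq:box} there are $O(R^d/V)$ nonzero $\xi$ with $U\le R$. Summing over dyadic $R\ge1/4$ gives
$$\ll\sum_RR^{(d-1)/2}(1+R/T)^{-d}\cL(R)\ll T^{(d-1)/2}\cL(T).$$
This proves \eqref{eq:I}, and hence \eqref{eq:piece}.

There are $O((\log B)^r)$ pieces with $X\asymp B$. Only $O((\log B)^{r-1})$ of them have a small place, and none does if $r=0$. Since $V\ll B/\N(\fa)$, summing \eqref{eq:piece} over these pieces completes the proof. \qed

\subsection{The function field case}
Let $g$ be the genus of $K$, and identify $\fa$ with an effective divisor. Let $D$ be an effective divisor supported on $S$, with Riemann--Roch space $L(D)\subset\cO$. Then
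\begin{equation}\label{eq:RR}
\#\big(L(D)\cap(a+\fa)\big)=q^{\deg D+1-g}/\N(\fa)+O(1).
\end{equation}
Indeed, the map $L(D)\to\cO/\fa$ has kernel $L(D-\fa)$. If $\deg(D-\fa)\ge2g-1$, Riemann--Roch shows that the map is onto, and \eqref{eq:RR} holds with no error. Otherwise both the size of the kernel and the main term are $O(1)$.

The elements with pole divisor exactly $D$ have height $q^{\deg D}$. Their number in $a+\fa$ is the alternating sum of \eqref{eq:RR} over the divisors $D-\sum_{v\in I}v$, for $I\subset\operatorname{supp}D$. It is therefore $m(D)/\N(\fa)+O(1)$, with $m(D)$ independent of $a$ and $\fa$. Multiply by $w(q^{\deg D}/B)$ and sum over the $O((\log B)^{r+1})$ divisors with $q^{\deg D}\le B$. \qed

\subsection{Proof of Proposition \ref{prop:L}}
Put $\vartheta=1/(2+2\kappa)$. If $\N(\fa)>B^\vartheta$, the first bound of Corollary \ref{cor:AP} suffices. Otherwise let $T=B^\vartheta/\N(\fa)$. We may assume $a\ne0$. Put $\fb=a\cO+\fa$, $\ff=\fa\fb^{-1}$ and $\phi(\ff)=\#(\cO/\ff)^\times$.

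Let $\Omega(b)=\{\ul z\in\R^S\mid\sum\max(0,z_v)\le b\}$. For $b=\log B\pm(r+1)/T$, let $f$ be the convolution of $\one_{\Omega(b)}$ with $\prod\varphi_T(z_v)$. The two choices of sign give a majorant and a minorant of $\one_{\Omega(\log B)}$. Apart from the term $x=0$, it is thus enough to estimate
$$\Sigma=\sum_{x\in(a+\fa)\setminus\{0\}}f\big((\log\|x\|_v)_{v\in S}\big).$$
Let $\tilde f(\ul s)=\int f(\ul z)e^{\sum s_vz_v}d\ul z$, and define $\tilde\varphi$ likewise. For $0<\operatorname{Re}s_v<\sigma$, Perron's formula gives
\begin{equation}\label{eq:ftilde}
\tilde f(\ul s)=\prod_v\tilde\varphi(s_v/T)\cdot\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\sigma}\frac{e^{b\zeta}}\zeta\prod_v\Big(\frac1{s_v}+\frac1{\zeta-s_v}\Big)d\zeta .
\end{equation}

We have $\Sigma=\sum_{x\in K^\times}\Phi(x)$, where $\Phi$ is the function on the ideles given by $f$ at $S$ and by the indicator of the closure of $a+\fa$ at the finite places. Let $\mathcal X$ be the group of characters as in \S2.2 with conductor dividing $\ff$. It is a union of lines $\{\chi|\cdot|^{iy}\mid y\in\R\}$, and we give each line the measure $dy$. Fourier inversion on the idele class group, with the local integrals computed as in Tate's thesis, gives for $s=2$
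$$\Sigma=\frac{c_K}{\phi(\ff)}\int_{\mathcal X}\epsilon_\chi\,\N(\fb)^{-s}L^\ff(s,\chi)\,\tilde f\big((s+i\tau_v)_v\big)\,d\chi .$$
Here $c_K$ depends only on $K$, and $L^\ff$ omits the Euler factors at $\ff$. The factor $\epsilon_\chi$, of modulus $1$, is the value of $\chi$ at a finite idele that generates $\fb$ and equals $a$ at the primes dividing $\ff$.

Move the contour on each line to $s=1/2$. This is allowed by the rapid decay of $\tilde f$ and the convexity bound. The only pole comes from $\zeta_K$. It contributes
$$\frac{c_K'\tilde f(1,\dots,1)}{\N(\fa)}=\frac{c_K'}{\N(\fa)}\int_{\Omega(\log B)}e^{\sum z_v}d\ul z+O\Big(\frac{B^{1+\eps}}{T\,\N(\fa)}\Big),$$
where $c_K'$ depends only on $K$.

The characters of conductor $\cO$ have index at most $\phi(\ff)$ in $\mathcal X$. On that subgroup the map $\chi\mapsto\ul\tau$ is proper, by the unit theorem and the finiteness of the class number. So the $\chi\in\mathcal X$ with $\ul\tau$ in a given unit cube have measure $O(\phi(\ff))$. The shifted integral is therefore
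$$\ll B^\eps\,\N(\fa)^\kappa\sum_{\ul m\in\Z^S}(1+|\ul m|)^{\kappa+\eps}\sup_{|\ul\tau-\ul m|\le1}\big|\tilde f\big((\tfrac12+i\tau_v)_v\big)\big| .$$

Use \eqref{eq:ftilde} with $\sigma=1/2+\eps$. The rapid decay of $\tilde\varphi$ gives
$$(1+|\ul m|)^{\kappa+\eps}\prod_v|\tilde\varphi(s_v/T)|\ll T^{\kappa+\eps}\prod_v(1+|m_v|/T)^{-2}.$$
Expand the product under the integral sign. The term with no factor $1/(\zeta-s_v)$ integrates to $\prod1/s_v$, and the other terms converge absolutely. Now sum over each $m_v$ with
$$\sum_{m\in\Z}\frac{(1+|m|/T)^{-2}}{1+|m-y|}\ll\frac{\log2T}{1+|y|/T},$$
taking $y=0$ or $y=\operatorname{Im}\zeta$, and then integrate over $\zeta$. After adjusting $\eps$, the shifted integral is $\ll B^{1/2+\eps}(T\,\N(\fa))^\kappa$.

Since $T\,\N(\fa)=B^\vartheta$ and $1/2+\kappa\vartheta=1-\vartheta$, both errors are $O(B^{1-\vartheta+\eps})$. Comparison with the case $\fa=\cO$ finishes the proof. \qed

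\section{Coprime values and integral Hilbert sets}\label{sec:EP}

\subsection{A quantitative Ekedahl--Poonen formula}
We prove the following statement. By Corollary \ref{cor:AP}, it implies Theorem \ref{thm:EP}.

\begin{thm}\label{thm:transfer}
Keep the assumptions of Theorem \ref{thm:EP}. Suppose that $\alpha,\beta\ge0$ satisfy
$$|\nu_B(a+\fa)-\N(\fa)^{-1}|\le\alpha\,\N(\fa)^{-1/3}+\beta$$
for all $\fa$ and $a$. Then, uniformly in $\alpha$, $\beta$ and $\cA$,
$$\nu_B^k\{\ul t\mid\fc(\ul t)\in\cA\}=\sum_{\fd\in\cA}\delta_\fd+O(\alpha+\beta B^\eps+B^{-1}).$$
\end{thm}

\subsubsection{Local estimates}
For almost all $\fp$, the common zeros of the $Q_j$ modulo $\fp$ have codimension at least $2$. Hence (see \cite[Lemma 4.2(b)]{BDW})
\begin{equation}\label{eq:gamma}
\gamma(\fp)\ll\N(\fp)^{-2}.
\end{equation}
Let $\cO_\fp$ be the completion of $\cO$ at $\fp$. By a \emph{ball} we mean a coset of $\fp^j\cO_\fp$ in $\cO_\fp$, for some $j\ge0$. The next lemma is of a classical kind; compare \cite{St}.

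\begin{lem}\label{lem:balls}
Let $D\ge1$, $e\ge0$, and let $f_1,\dots,f_\ell\in\cO_\fp[X]$ have degree at most $D$. Then the set $U=\{x\in\cO_\fp\mid\ord_\fp f_j(x)\ge e\text{ for all }j\}$ is a disjoint union of at most $D^\ell$ balls.
\end{lem}

\begin{proof}
Two balls are nested or disjoint, so it suffices to treat one nonconstant polynomial $f$. The set $U$ is a union of cosets of $\fp^e\cO_\fp$, hence the disjoint union of the maximal balls it contains. Assign to each $x\in U$ a root of $f$ nearest to $x$, in an algebraic closure of $K_\fp$.

Suppose $x,x'$ are assigned the same root $\rho$, with $|x'-\rho|\le|x-\rho|$. If $|z-x|\le|x'-x|$, then $|z-x|\le|x-\rho|\le|x-\rho'|$ for every root $\rho'$. So $|z-\rho'|\le|x-\rho'|$ for all $\rho'$, and $|f(z)|\le|f(x)|$. Thus $x$ and $x'$ lie in the same maximal ball, and there are at most $D$ such balls.
\end{proof}

\subsubsection{Truncation}
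Let $\lambda$ be the Haar probability measure on $\widehat\cO=\prod_\fp\cO_\fp$, and view $\nu_B$ as a measure on $\widehat\cO$. For $\ul t\in\widehat\cO^k$ put $e_\fp(\ul t)=\min_j\ord_\fp Q_j(\ul t)$. Choose $Z=B^{O(1)}$ with $Z\ge B$ that exceeds the norms of all nonzero values of $Q_1$ on $\cO_B^k$. Put
$$\fc^*(\ul t)=\prod_{\N(\fp)\le Z}\fp^{\min(h,e_\fp(\ul t))},\qquad p_i=(\nu_B^i\otimes\lambda^{k-i})\{\ul t\mid\fc^*(\ul t)\in\cA\}\quad(0\le i\le k).$$

Suppose $\ul t\in\cO_B^k$ and $Q_1(\ul t)\ne0$. Either $\fc^*(\ul t)=\fc(\ul t)$, or neither ideal is $h$-free. So by Lemma \ref{lem:aux}(a),
$$p_k=\nu_B^k\{\ul t\mid\fc(\ul t)\in\cA\}+O(1/B).$$
Under $\lambda^k$ the $e_\fp$ are independent, and $e_\fp\ge e$ has probability $\gamma(\fp^e)$. So $\delta_\fd$ is the probability that $e_\fp=\ord_\fp\fd$ for all $\fp$. By \eqref{eq:gamma}, the probability that $e_\fp>0$ for some $\fp$ of norm above $Z$ is $O(1/Z)$. Hence
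$$p_0=\sum_{\fd\in\cA}\delta_\fd+O(1/B).$$
It remains to bound $p_i-p_{i-1}$ for $1\le i\le k$.

\subsubsection{End of the proof of Theorem \ref{thm:transfer}}
By Gauss's lemma, the $Q_j$ are coprime as polynomials in $T_i$ over the field of rational functions in the other variables. So the ideal they generate in $\cO[\ul T]$ contains a nonzero polynomial $R$ that does not involve $T_i$. Fix $\ul t'=(t_j)_{j\ne i}\in\widehat\cO^{k-1}$.

For a prime $\fp$ and $0\le e\le h$, let $U_e=\{t_i\in\cO_\fp\mid e_\fp(\ul t)\ge e\}$, and put $U_{h+1}=\emptyset$. The condition $\min(h,e_\fp)=e$ has indicator $\one_{U_e}-\one_{U_{e+1}}$. Let $e_0$ be the largest $e$ with $U_e=\cO_\fp$. The indicators with $e<e_0$ vanish. By Lemma \ref{lem:balls}, the others are signed sums of indicators of balls. In all these sums taken together, the ball $\cO_\fp$ occurs exactly once, and proper balls occur at most $C$ times. Here $C$ depends only on $h$ and the $Q_j$. If $\fp\nmid R(\ul t')$, then $U_1=\emptyset$ and no proper ball occurs.

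Multiply these expressions over the primes of norm at most $Z$, and add over $\fd\in\cA$. By the Chinese remainder theorem, the indicator of $\{t_i\mid\fc^*(\ul t)\in\cA\}$ becomes a signed sum of indicators of residue classes. For every $\sigma\ge0$, their moduli $\fa$, counted with multiplicity, satisfy
$$\sum\N(\fa)^{-\sigma}\le\Pi_\sigma(\ul t'):=\prod_{\N(\fp)\le Z,\ \fp\mid R(\ul t')}\big(1+C\,\N(\fp)^{-\sigma}\big).$$
So the measures of this set under $\nu_B$ and $\lambda$ differ by at most $\min(1,\alpha\Pi_{1/3}(\ul t')+\beta\Pi_0(\ul t'))$.

We now average over $\ul t'$. Its first $i-1$ coordinates $\ul t''$ have law $\nu_B^{i-1}$, and the others have law $\lambda^{k-i}$. Let $R_0\in\cO[T_1,\dots,T_{i-1}]$ be a nonzero coefficient of $R$ as a polynomial in $T_{i+1},\dots,T_k$. The $\ul t''$ with $R_0(\ul t'')=0$ contribute $O(1/B)$.

Fix any other $\ul t''$. The events $\fp\mid R(\ul t')$ are then independent, and have probability $O(1/\N(\fp))$ when $\fp\nmid R_0(\ul t'')$. The mean of $\Pi_\sigma$ over $t_{i+1},\dots,t_k$ is thus at most
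$$\prod_{\fp\mid R_0(\ul t'')}\big(1+C\,\N(\fp)^{-\sigma}\big)\prod_{\N(\fp)\le Z}\big(1+O(\N(\fp)^{-1-\sigma})\big).$$
For $\sigma=0$ this is $O(B^\eps)$, by Lemma \ref{lem:aux}(a) and Mertens' estimate. For $\sigma=1/3$ its mean over $\ul t''$ is $O(1)$, by Lemma \ref{lem:aux}(b). Hence $p_i-p_{i-1}\ll\alpha+\beta B^\eps+B^{-1}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
No nonunit divides $P(\ul t,\ul Y)$ precisely when $\fc(\ul t)\in\cF$. Applying Theorem \ref{thm:HIT} to each $P_i$, we get
$$\nu_B^k(\cH)=\nu_B^k\{\ul t\mid\fc(\ul t)\in\cF\}+O(B^{-1/2}).$$
Let $h$ be the class number of $\cO$. Every $\fp^h$ is principal, so the ideals in $\cF$ are $h$-free. Theorem \ref{thm:EP} now gives
$$\nu_B^k(\cH)=\delta+O(B^{-1/2}+B^{-\theta}).$$
Thus $\cH$ has density $\delta$. We also obtain the estimate in (b), where $\theta\ge1/2$, and the first estimate in (c). For the other two, apply Theorem \ref{thm:transfer} with $\alpha=0$ and with $\beta$ given by Proposition \ref{prop:L}, for $\kappa=d/6$ and $\kappa=0$ respectively.

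If $P$ has a fixed divisor, then $\cH$ is empty and $\delta=0$. If it has none, the ideal $\fd_0=\sum_{\ul t\in\cO^k}\fc(\ul t)$ belongs to $\cF$. We have $\gamma(\fp^e)=1$ if and only if $\fp^e\mid\fd_0$. So every factor of $\delta_{\fd_0}$ in \eqref{eq:delta} is positive, and \eqref{eq:gamma} gives $\delta\ge\delta_{\fd_0}>0$.

Finally take $P=Y_1^2-T_1$, which is irreducible in every characteristic. Then $\delta=1$, and $\ul t\notin\cH$ exactly when $t_1$ is a square in $\cO$. Since $H(y^2)=H(y)^2$, \eqref{eq:OB} gives $1-\nu_B^k(\cH)\asymp B^{-1/2}$. \qed

\section{Proof of Theorem \ref{thm:HIT}}\label{sec:HIT}
Call a subset of $\cO^k$ \emph{negligible} if it contains a proportion $O(B^{-1/2})$ of $\cO_B^k$. The zero set of a nonzero polynomial is negligible, by Lemma \ref{lem:aux}(a).

\subsection{Reduction to counting roots}
\begin{prop}\label{prop:roots}
Let $k\ge0$, and let $F\in\cO[\ul T][Y]$ be monic of degree $m\ge2$ in one variable $Y$ and irreducible over $K(\ul T)$. Suppose that $F$ is separable, or that $F=Y^p-f(\ul T)$ with $p=\operatorname{char}K$. Then the set of $\ul t\in\cO^k$ such that $F(\ul t,Y)$ has a root in $K$ is negligible.
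\end{prop}

The passage from this to Theorem \ref{thm:HIT} is standard (compare \cite[Ch.~9]{Se}). We include it to cover inseparable polynomials. Let $D$ be the total degree of $P$ in $\ul Y$. Let $U\subset\mathbb A_K^k$ be the complement of the zero set of a nonzero coefficient of a monomial of degree $D$. Let $\mathbb P_a$ be the projective space of polynomials in $\ul Y$ of degree at most $a$.

For $0<a<D$, the multiplication map $\mathbb P_a\times\mathbb P_{D-a}\to\mathbb P_D$ is projective with finite fibres, hence finite. Pull it back along $\ul t\mapsto P(\ul t,\ul Y)$ to get a finite $U$-scheme $X_a$. If $\ul t\in U(K)$ and $P(\ul t,\ul Y)$ is reducible, then $\ul t$ lifts to a $K$-point of a reduced irreducible component $W$ of some $X_a$.

Components that do not dominate $U$ give negligible sets. If $W$ dominates $U$, its function field $L$ is a finite extension of $K(\ul T)$. We have $L\ne K(\ul T)$, because $P$ is irreducible over $K(\ul T)$. Choose $y\in L\setminus K(\ul T)$ that is separable over $K(\ul T)$ or satisfies $y^p\in K(\ul T)$. After multiplying $y$ by a nonzero element of $\cO[\ul T]$, we may assume that $y$ is regular on $W$ and that its minimal polynomial $F$ lies in $\cO[\ul T][Y]$. A $K$-point of $W$ above $\ul t$ then gives a root of $F(\ul t,Y)$ in $K$. So the proposition implies the theorem.

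\subsection{The separable case}
We argue by induction on $k$. For $k=0$ the set is empty. Let $k\ge1$, and put $\ul T'=(T_1,\dots,T_{k-1})$, $X=T_k$, $K'=K(\ul T')$ and $L=K(\ul T)[Y]/(F)$. The extension $L/K'$ is separable.

Suppose first that some $z\in L\setminus K'$ is algebraic over $K'$. After scaling $z$, its minimal polynomial $G$ lies in $\cO[\ul T'][Y]$, and it is separable of degree at least $2$. We have $z\in K[\ul T,1/c][Y]/(F)$ for some nonzero $c\in\cO[\ul T]$. Whenever $c(\ul t)\ne0$, a root of $F(\ul t,Y)$ in $K$ gives a root of $G(\ul t',Y)$ in $K$. The induction hypothesis settles this case.

Otherwise $L/K'$ is regular, so $F$ is absolutely irreducible in $K'[X,Y]$. By the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}, there is a nonzero $R\in\cO[\ul T']$ with the following property: $F$ stays absolutely irreducible under every homomorphism from $\cO[\ul T']$ to a field that does not kill $R$. We also arrange that $R$ is divisible by a nonzero coefficient of $\operatorname{disc}_YF\in\cO[\ul T'][X]$.

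Fix $\ul t'\in\cO_B^{k-1}$ with $R(\ul t')\ne0$, and put
$$F_0(X,Y)=F(\ul t',X,Y),\qquad b(\ul t')=\exp\sum_{\fp\mid R(\ul t')}\frac{\log\N(\fp)}{\N(\fp)} .$$

\begin{lem}\label{lem:det}
Let $B_v\ge1$, for $v\in S$, satisfy $\prod B_v=2^rB$. The number of $x\in\cO$ such that $\|x\|_v\le B_v$ for all $v\in S$ and $F_0(x,Y)$ has a root in $K$ is $O(b(\ul t')B^{1/m})$, uniformly in $\ul t'$ and the $B_v$.
\end{lem}

\begin{proof}
For each such $x$ choose a root $y$. As $F_0$ is monic, $y\in\cO$ and $\|y\|_v\le B^{O(1)}$ for $v\in S$. Put $I=\lceil Cb(\ul t')B^{1/m}\rceil$, where $C$ is a large constant, and $J=mI$. Form the matrix whose rows are indexed by the points $(x,y)$ and whose $J$ columns are the values of $x^iy^j$, for $0\le i<I$ and $0\le j<m$. We show that its rank is less than $J$.

Suppose $\Delta\in\cO$ is a nonzero $J\times J$ minor. The exponents $i$ add up to at most $J^2/(2m)$. Estimating $\Delta$ at the places of $S$ gives
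\begin{equation}\label{eq:upper}
\log\N(\Delta\cO)\le\frac{J^2}{2m}\log(2^rB)+O(J\log(JB)).
\end{equation}

Let $\fp\nmid R(\ul t')$. The curve $F_0=0$ is absolutely irreducible modulo $\fp$. By Weil's bound it has at most $\N(\fp)+O(\N(\fp)^{1/2})$ points $\xi$ over $\cO/\fp$. Put $\mu_\xi=1$ if $\partial F_0/\partial Y$ is nonzero at $\xi$, and $\mu_\xi=m$ otherwise. The second case occurs $O(1)$ times, because the discriminant is a nonzero polynomial modulo $\fp$. Hence $\sum\mu_\xi\le\N(\fp)+O(\N(\fp)^{1/2})$.

Suppose $J_\xi\ge1$ rows of $\Delta$ reduce to $\xi$, and let $(x_0,y_0)$ be one of them. If $\mu_\xi=1$, Hensel's lemma expresses $y$, and so every column, on these rows as a power series in $x-x_0$ over $\cO_\fp$. If $\mu_\xi=m$, we write every column as an $\cO$-linear combination of the $(x-x_0)^iy^j$ with $j<m$. In both cases, any $J_\xi\times J_\xi$ minor on these rows has $\fp$-adic valuation at least
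$$\sum_{0\le l<J_\xi}\Big\lfloor\frac l{\mu_\xi}\Big\rfloor\ge\frac{J_\xi^2}{2\mu_\xi}-\frac{J_\xi}2 .$$
Laplace expansion and the Cauchy--Schwarz inequality give
$$\ord_\fp\Delta\ge\frac{J^2}{2\sum\mu_\xi}-\frac J2\ge\frac{J^2}2\Big(\frac1{\N(\fp)}-O(\N(\fp)^{-3/2})\Big)-\frac J2 .$$
Multiply by $\log\N(\fp)$ and sum over the $\fp\nmid R(\ul t')$ of norm at most $J$. In any global field,
$$\sum_{\N(\fp)\le J}\frac{\log\N(\fp)}{\N(\fp)}=\log J+O(1),\qquad\sum_{\N(\fp)\le J}\log\N(\fp)\ll J .$$
We obtain
$$\log\N(\Delta\cO)\ge\frac{J^2}2\big(\log J-\log b(\ul t')-O(1)\big).$$
Since $J\ge B^{1/m}\gg\log B$, comparison with \eqref{eq:upper} gives $J\ll b(\ul t')B^{1/m}$, with a constant independent of $C$. This is false if $C$ is large enough.

So a nonzero $G\in K[X,Y]$ with $\deg_XG<I$ and $\deg_YG<m$ vanishes at all our points. The polynomial $F_0$ is irreducible of degree $m$ over $K(X)$. Hence $\operatorname{Res}_Y(F_0,G)$ is a nonzero polynomial in $X$. It has degree $O(I)$ and vanishes at each $x$ that we are counting.
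\end{proof}

The set $\cO_B$ is covered by $O((\log B)^r)$ boxes as in the lemma. Indeed, fix $v_0\in S$. Given $x\in\cO_B$ and $v\ne v_0$, take for $B_v$ the least power of $2$ that is at least $\max(1,\|x\|_v)$. Then define $B_{v_0}$ by $\prod B_v=2^rB$; it is at least $\max(1,\|x\|_{v_0})$.

By \eqref{eq:OB}, the proportion of $x\in\cO_B$ for which $F(\ul t',x,Y)$ has a root in $K$ is therefore $O(b(\ul t')B^{-1/2})$. Finally $b(\ul t')\le\prod_{\fp\mid R(\ul t')}(1+O(\N(\fp)^{-1/2}))$, so $b(\ul t')$ has bounded mean by Lemma \ref{lem:aux}(b). The points with $R(\ul t')=0$ are negligible. This proves the separable case. \qed

\subsection{The inseparable case}
Now $K$ is a function field and $F=Y^p-f$, where $f$ is not a $p$-th power in $K[\ul T]$. Choose $z\in K\setminus K^p$. Each $x\in K$ has a unique expansion $x=\sum_{i=0}^{p-1}z^ix_i^p$ with $x_i\in K$.

We first show that, as $x$ runs over $\cO_B$, each $x_i$ takes $O(B^{1/p}(\log B)^r)$ values. The ring $\cO$ is a finite module over its subring of $p$-th powers. So there is a fixed nonzero $c\in\cO$ such that $cx_i\in\cO$ for all $x\in\cO$.

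Let $v\in S$, and let $\varpi\in K$ be a uniformizer at $v$. Write $x=\sum_{j=0}^{p-1}\varpi^jy_j^p$. The nonzero terms have distinct valuations, so $\|y_j\|_v\ll\|x\|_v^{1/p}$. The $x_i$ are fixed $K$-linear combinations of the $y_j$, and satisfy the same bound. Thus $H(cx_i)\ll B^{1/p}$, and the claim follows from \eqref{eq:OB}.

Let $\partial=d/dz$, a derivation of $K$ with kernel $K^p$. Write $f^\partial$ for the result of applying $\partial$ to the coefficients of $f$, and $f_j$ for the partial derivative of $f$ in $T_j$. If $f(\ul t)\in K^p$, then
\begin{equation}\label{eq:ode}
f^\partial(\ul t)+\sum_jf_j(\ul t)\,\partial t_j=0 .
\end{equation}
If all the $f_j$ are zero, then $f^\partial\ne0$, since $f$ is not a $p$-th power. In that case \eqref{eq:ode} defines a negligible set.

Otherwise we may assume $f_k\ne0$, and discard the zeros of $f_k$. Fix $\ul t'=(t_1,\dots,t_{k-1})$ and write $x=t_k$. Equation \eqref{eq:ode} becomes $\partial x=g_1(x)$, with $g_1$ in the ring $A=K[X,1/f_k(\ul t',X)]$. Repeated differentiation gives $\partial^jx=g_j(x)$ for $0\le j<p$. Here $g_0=X$, and the $g_j\in A$ are independent of $x$ and have degree $O(1)$, uniformly in $\ul t'$.

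On the other hand $\partial^jx=\sum_i\partial^j(z^i)x_i^p$. The matrix $(\partial^j(z^i))_{0\le i,j<p}$ is triangular with diagonal entries $j!\ne0$. Inverting it gives $x_i^p=G_i(x)$, where the $G_i\in A$ have degree $O(1)$ and satisfy $\sum z^iG_i=X$. In particular some $G_i$ is nonconstant. For this $i$, each value of $x_i$ comes from $O(1)$ solutions $x$.

Each $\ul t'$ therefore leaves $O(B^{1/p}(\log B)^r)$ choices of $t_k\in\cO_B$. Since $p\ge2$, the set is negligible by \eqref{eq:OB}. This completes the proof of Proposition \ref{prop:roots} and of Theorem \ref{thm:HIT}. \qed

\end{document}
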